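\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\KK}{\mathcal K}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\ES}{\mathcal S}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Sc}{\operatorname{Sc}}
\newcommand{\Res}{\operatorname*{Res}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Lower bounds for the variance of sums of divisor functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Keating, Rodgers, Roditty-Gershon and Rudnick conjectured that sums of $d_k(n)$ over an interval or an arithmetic progression with $H$ terms of size $X$ have variance of order $H(\log X)^{k^2-1}$. The predicted constant is governed by a piecewise polynomial function of $c=\log X/\log(X/H)\in(1,k)$. Assuming the Riemann Hypothesis for Dirichlet $L$-functions, we prove lower bounds of this order for every $k$, with no averaging over the modulus. The bound holds on part of every interval of length one in $c$. It therefore reaches each polynomial piece, including those in the range $2<c<k-2$. It also holds at every $c<3/2$, at every $c>k-3/2$, and near $c=k/2$ when $k$ is even. For $k=3$ it holds in the whole range. The main step is to show that the $k$th power of the zeta function, viewed on the scale of its zeros, has no spectral gap of length one.
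\end{abstract}

\maketitle

\section{Introduction}

Our aim is to show that sums of divisor functions over short intervals and arithmetic progressions fluctuate as much as the function field model of \cite{KRRR} predicts, up to a constant factor, in ranges where no asymptotic formula is in sight.

\subsection{Classical theory}
Let $d_k(n)$ be the $n$th Dirichlet coefficient of $\zeta(s)^k$, and put
\[
\Delta_k(x)=\sum_{n\le x}d_k(n)-\Res_{s=1}\frac{\zeta(s)^kx^s}{s}.
\]
The mean square of $\Delta_k$ over $[X,2X]$ is asymptotic to a constant times $X^{1-1/k}$. This goes back to Cram\'er and Tong, and for large $k$ the proof uses the Riemann Hypothesis (RH); see \cite[\S1.1]{KRRR} and \cite[Chapter XII]{Titch}.

We shall use RH and its generalization to Dirichlet $L$-functions (GRH). Proofs of both have recently been announced \cite{Alpoge}. We have not checked them, and we keep the hypotheses in our statements.

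\subsection{The divisor function in short intervals}
Set $\Delta_k(x;H)=\Delta_k(x+H)-\Delta_k(x)$ and
\[
V_k(X;H)=\frac1X\int_X^{2X}\Delta_k(x;H)^2\,dx .
\]
For $H=X^\delta$ it is convenient to use the parameters
\[
Y=\frac XH,\qquad c=\frac{\log X}{\log Y}=\frac1{1-\delta}.
\]
Keating, Rodgers, Roditty-Gershon and Rudnick \cite[Conjecture 1.1]{KRRR} predict that for $1<c<k$
\begin{equation}\label{conj}
V_k(X;H)\sim a_k\,\gamma_k(c)\,H(\log Y)^{k^2-1}.
\end{equation}
Here $a_k=\lim_{s\to1^+}(s-1)^{k^2}\sum_n d_k(n)^2n^{-s}$. The function $\gamma_k$ comes from an integral over the unitary group. It is positive on $(0,k)$, and is given by a different polynomial on each interval $[j,j+1]$.

For $k=2$ the conjecture is a theorem; see \cite{Ivic} and the references there. For $k\ge3$, Lester \cite{Lester} established it, on the Lindel\"of Hypothesis and with a slightly different convention for the intervals, in the last piece $k-1<c<k$. Milinovich and Turnage-Butterbaugh \cite{MTB} proved on RH that $V_k(X;H)\ll H(\log X)^{k^2+o(1)}$.

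The other pieces involve the correlations $\sum_n d_k(n)d_k(n+h)$. Their leading term was recently found by Walsh \cite{Walsh}, but \eqref{conj} calls for a saving of a power of $X$. Even a square-root error term for each $h$, summed trivially, would only reach $c<2$, and the functional equation would then add $c>k-2$. We have found no lower bound for $V_k$ in the literature for the middle range $2<c<k-2$.

\subsection{Lower bounds}
From now on $k\ge3$ is fixed. Our main result applies throughout $[1,k]$.

\begin{theorem}\label{thm:windows}
Assume RH. There is a constant $\kappa=\kappa(k)>0$ with the following property. For all sufficiently large $Y$, every interval $J\subset[1,k]$ of length $1-\kappa$ contains an interval of length $\kappa$ on which
\[
V_k(Y^c;Y^{c-1})\ \ge\ \kappa\,Y^{c-1}(\log Y)^{k^2-1}.
\]
\end{theorem}

The short interval may depend on $Y$. Passing to a sequence of $Y$ along which its endpoints converge, we see that each polynomial piece of $\gamma_k$ is visible over the integers, with the predicted power of the logarithm.

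\begin{cor}
Assume RH. For each $j=1,\dots,k-1$ there is a non-empty open interval of $c$ in $(j,j+1)$ such that, with $H=X^{1-1/c}$,
\[
\limsup_{X\to\infty}\frac{V_k(X;H)}{H(\log X)^{k^2-1}}>0 .
\]
\end{cor}

In some ranges we obtain the lower bound for each exponent and all large $X$.

\begin{theorem}\label{thm:pointwise}
Assume GRH. Fix $1<c<k$ and let $H=X^{1-1/c}$. Then
\[
V_k(X;H)\gg_{k,c}H(\log X)^{k^2-1}
\]
for all large $X$, in each of the following cases:
\begin{enumerate}
\item[(i)] $k=3$;
\item[(ii)] $c<3/2$ or $c>k-3/2$;
\item[(iii)] $k$ is even and $c$ lies in a certain neighbourhood of $k/2$ depending only on $k$.
\end{enumerate}
In cases \textup{(i)} and \textup{(iii)} RH suffices.
\end{theorem}

These results fall short of \eqref{conj}. We do not determine the constant, and for $k\ge4$ we do not prove the lower bound at every $c$. The constants come from a compactness argument and are not explicit.

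\subsection{Matrix integrals and spectral gaps}
For $U\in U(N)$ write
\[
P(z)=\det(I+zU)=\sum_{j=0}^N\Sc_j(U)z^j,\qquad P(z)^k=\sum_{m=0}^{kN}b_m(U)z^m .
\]
By \cite{KRRR}, the mean of $|b_m|^2$ with respect to Haar measure is $\gamma_k(m/N)N^{k^2-1}+O(N^{k^2-2})$. To transfer this to the integers one would need to know how the zeros of $\zeta$ are distributed. We use instead a property of each individual matrix. The identity $P\cdot(P^k)'=kP'\cdot P^k$ gives the classical recurrence
\[
\sum_{j=0}^N\bigl(m-(k+1)j\bigr)\Sc_j(U)\,b_{m-j}(U)=0 .
\]
If $N$ consecutive terms among $b_0,\dots,b_{kN}$ were zero, all later ones would be zero too, whereas $b_{kN}=(\det U)^k$. So no such run exists. The example $P=1+z^N$ shows that $N$ is best possible. This argument is a case of the Wronskian proof of the $abc$ theorem for polynomials of Stothers \cite{Stothers} and Mason.

The following theorem is the form that this observation takes in the scaling limit. By a \emph{wave} we mean a non-zero finite sum $\xi(x)=\sum_\lambda b_\lambda e^{i\lambda x}$ with all $\lambda\in[0,1]$.

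\begin{theorem}\label{thm:gap}
For $j\ge1$ let $\E_j$ denote integration over a measurable family of waves with respect to a finite measure. Suppose that
\begin{equation}\tag{A}
\sup_j\ \E_j\int_\R\frac{|\xi(x)|^{2k}}{(1+|x|)^{2k+2}}\,dx<\infty ,
\end{equation}
and that there is a constant $B$ such that for all $x,y\in\R$
\begin{gather}
\limsup_{j\to\infty}\ \E_j|\xi(x)\xi(y)|^k\le B(1+|x-y|)^{-2},\tag{B}\\
\lim_{j\to\infty}\E_j\Bigl(\xi(x)^k\overline{\xi(y)}^k-\xi(x-y)^k\overline{\xi(0)}^k\Bigr)=0,\tag{C}\\
\lim_{j\to\infty}\E_j\Bigl|\Im\Bigl(e^{-i(x-y)/2}\xi(x)\overline{\xi(y)}\Bigr)\Bigr|^k=0.\tag{D}
\end{gather}
Then along a subsequence the limit $C(x)=\lim_j\E_j\,\xi(x)^k\overline{\xi(0)}^k$ exists for every $x$. The function
\begin{equation}\label{def g}
g(c)=\frac1{2\pi}\int_\R C(x)e^{-icx}\,dx
\end{equation}
is continuous, non-negative and supported in $[0,k]$, and $g(c)=g(k-c)$.

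Suppose moreover that $g$ is positive on $(0,1)$. Then $g$ does not vanish identically on any interval $[a,a+1]\subset[0,k]$, and $g(k/2)>0$ if $k$ is even.
\end{theorem}

We prove this in \S\ref{sec:gap}. In the applications, (D) is the functional equation, and (A) and (B) come from sharp upper bounds for shifted moments \cite{Curran,NSW,Szabo}, which rest on the method of Soundararajan and Harper \cite{Harper}. The passage from shifted moments to the variance by a Fourier transform appears heuristically in \cite[\S5]{KRRR} and was developed by Bettin and Conrey \cite{BC}. The view of the rescaled zeta function as a random entire function is that of Chhaibi, Najnudel and Nikeghbali \cite{CNN}.

\subsection{Arithmetic progressions}
Both Theorem~\ref{thm:windows} and Theorem~\ref{thm:pointwise} have analogues for progressions to a single prime modulus. They are stated and proved in \S\ref{sec:AP}.

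Throughout, $e(x)=e^{2\pi ix}$. Implied constants may depend on $k$ and on any other parameter that has been fixed.

\section{The divisor functions in short intervals}\label{sec:SI}

We first study the mean square of a long Dirichlet polynomial, and then compare it with $V_k$. RH is assumed in this section.

\subsection{Long Dirichlet polynomials}
Write $\LL=\log T$, $z(t)=\zeta(\frac12+it)$ and
\[
\E_Tf=\frac1{T\LL^{k^2}}\int_T^{2T}f(t)\,dt .
\]
We quote a special case of a theorem of Curran; see also Ng, Shen and Wong \cite{NSW}.

\begin{theorem}[\cite{Curran}]
Assume RH. For $|u|,|v|\le T/2$,
\[
\int_T^{2T}|z(t+u)z(t+v)|^k\,dt\ll T\LL^{k^2/2}\,\bigl|\zeta\bigl(1+\LL^{-1}+i(u-v)\bigr)\bigr|^{k^2/2}.
\]
\end{theorem}

The last zeta value is $O(\LL/(1+\LL|u-v|))$ for $|u-v|\le1$, and $O(\log(2+|u-v|))$ otherwise. Hence
\begin{equation}\label{shifted}
\E_T|z(t+u)z(t+v)|^k\ll(1+\LL|u-v|)^{-k^2/2}+\LL^{-k^2/2}|u-v| .
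\end{equation}

For a smooth function $W$ supported in $[1,2]$, let $\widetilde W(s)=\int W(y)y^{s-1}dy$, let $\|W\|$ be its $C^{2k+4}$ norm, and put
\[
A(t;X,W)=\sum_n\frac{d_k(n)}{n^{1/2+it}}W\Bigl(\frac nX\Bigr).
\]

\begin{lemma}\label{lem:mellin}
Let $1\le X\le T^{k+1}$ and $T\le t\le 2T$. Then
\begin{equation}\label{mellin}
A(t;X,W)=\frac1{2\pi}\int_{-T/2}^{T/2}z(t+u)^k\,\widetilde W(iu)X^{iu}\,du+O(\|W\|/T).
\end{equation}
If $W_t$ depends measurably on $t$, then
\begin{equation}\label{upper}
\frac1T\int_T^{2T}|A(t;X,W_t)|^2dt\ll\LL^{k^2-1}\sup_t\|W_t\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\widetilde W(s)\ll\|W\|(1+|s|)^{-2k-4}$ for $0\le\Re s\le1$. Write $A$ as the integral of $\zeta(\frac12+it+s)^k\widetilde W(s)X^s/2\pi i$ over $\Re s=1$, and move to $\Re s=0$. The pole at $s=\frac12-it$ and the range $|\Im s|>T/2$ contribute $O(\|W\|/T)$. This gives \eqref{mellin}.

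For \eqref{upper}, take absolute values in \eqref{mellin}, square, and integrate over $t$. The integral of the right side of \eqref{shifted} against $(1+|u|)^{-2k-4}(1+|v|)^{-2k-4}$ is $O(1/\LL)$.
\end{proof}

Fix a smooth $w\ge0$, supported in $[1.1,1.2]$, with $\int w(y)^2dy/y=1$. For $0<c<k+1$ define
\[
g_T(c)=\frac1{T\LL^{k^2-1}}\int_T^{2T}|A(t;T^c,w)|^2\,dt .
\]

\begin{lemma}\label{lem:limit}
Every sequence $T\to\infty$ has a subsequence along which $g_T$ converges uniformly. Each limit $g$ is positive on $(0,1)$ and has all the properties listed in Theorem~\ref{thm:gap}.
\end{lemma}

\begin{proof}
Consider the waves
\[
\xi_t(x)=\sum_{n\le T}n^{-1/2-it}e^{ix\log n/\LL},\qquad T\le t\le2T,
\]
with the measure $\E_T$. We always have $|\xi_t(x)|\le2\sqrt T$, and by \cite[Theorem 4.11]{Titch}
\[
\xi_t(x)=z(t-x/\LL)+O(T^{-1/2}),\qquad |x|\le T\LL/2 .
\]
So (A) and (B) follow from \eqref{shifted}. Put
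\[
M_T(u,v)=\E_T\,z(t+u)^k\overline{z(t+v)}^k .
\]
Since $z(t)\ll t^\epsilon$, a translation in $t$ shows that
\begin{equation}\label{translate}
M_T(u+v,v)=M_T(u,0)+o(1)
\end{equation}
for bounded $u,v$. This gives (C). By the functional equation, $z(t)=e^{-i\vartheta(t)}Z(t)$ with $Z$ real and $\vartheta'(t)=\LL/2+O(1)$ for $t\asymp T$. Thus for fixed $x,y$
\[
e^{-i(x-y)/2}z(t-x/\LL)\overline{z(t-y/\LL)}=Z(t-x/\LL)Z(t-y/\LL)\bigl(1+O(1/\LL)\bigr),
\]
and (D) follows from \eqref{shifted}.

Take the subsequence given by Theorem~\ref{thm:gap}. Along it, by \eqref{translate}, $M_T(v-x/\LL,v)\to C(x)$ for fixed $v$ and $x$. By \eqref{mellin},
\[
g_T(c)=\frac{\LL}{4\pi^2}\iint_{|u|,|v|\le T/2}\widetilde w(iu)\overline{\widetilde w(iv)}\,M_T(u,v)\,e^{ic\LL(u-v)}\,du\,dv+o(1).
\]
By \eqref{shifted}, the range $|u-v|>1$ contributes $O(\LL^{1-k^2/2})$. In the rest substitute $u=v-x/\LL$. The new integrand is $O(|\widetilde w(iv)|(1+|x|)^{-k^2/2})$, and it depends on $c$ only through the factor $e^{-icx}$. Since $\int|\widetilde w(iv)|^2dv=2\pi$, dominated convergence shows that $g_T$ tends uniformly to the function \eqref{def g}.

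For $0<c<1$ the mean value theorem for Dirichlet polynomials gives
\[
g(c)=\lim\LL^{1-k^2}\sum_n\frac{d_k(n)^2}{n}w\Bigl(\frac n{T^c}\Bigr)^2=\frac{a_k\,c^{k^2-1}}{(k^2-1)!}>0 .
\]
So the second part of Theorem~\ref{thm:gap} applies as well.
\end{proof}

\subsection{A lower bound for the variance}

\begin{lemma}\label{lem:variance}
There is a constant $K=K(k)$ with the following property. Fix $0<\eta<1$. Let $Y$ be large, $Y\le X\le Y^k$, $H=X/Y$ and $T=\eta Y$. Then
\[
g_T\Bigl(\frac{\log X}{\log T}\Bigr)\le K\,\frac{V_k(X;H)}{\eta H\LL^{k^2-1}}+K\eta^2 .
\]
\end{lemma}

\begin{proof}
Let
\[
I(t)=\frac1H\int w(x/X)\Delta_k(x;H)x^{-1/2-it}\,dx .
\]
By Plancherel's theorem,
\begin{equation}\label{planch}
\frac1T\int_\R|I(t)|^2dt=\frac{2\pi}{TH^2}\int w(x/X)^2\Delta_k(x;H)^2dx\ll\frac{V_k(X;H)}{\eta H}.
\end{equation}
Now let $T\le t\le2T$. Repeated integration by parts shows that the smooth term in $\Delta_k(x;H)$ contributes $O(1/T)$ to $I(t)$. The sum of $d_k(n)$ over $x<n\le x+H$ contributes exactly $A(t;X,W_t)$, where
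\[
W_t(y)=\int_0^1w\Bigl(y-\frac uY\Bigr)\Bigl(1-\frac u{Yy}\Bigr)^{-1/2-it}du .
\]
This function is supported in $[1,2]$. Since $t\le2\eta Y$, we have $\|W_t-w\|\ll\eta+1/Y\ll\eta$. Therefore
\[
A(t;X,w)=I(t)-A(t;X,W_t-w)+O(1/T),
\]
and the lemma follows from \eqref{planch} and \eqref{upper}.
\end{proof}

\subsection{The contribution of rational frequencies}
Define
\[
S(\alpha)=\sum_nd_k(n)w(n/X)e(n\alpha),\qquad
\theta_3=\tfrac25,\qquad\theta_k=\tfrac13\quad(k\ge4),
\]
and put $c_k=1/(1-\theta_k)$. Thus $c_3=5/3$, and $c_k=3/2$ for $k\ge4$. For $c<c_k$ we can detect a positive proportion of the variance near rationals. This is the method used for the primes in \cite{FG,GY}, and for $d_k$, on average over moduli, in \cite{HS}. We need the following lemma, which is proved in \S\ref{sec:exp}.

\begin{lemma}\label{lem:arcs}
Assume GRH if $k\ge4$. Fix $0<\theta<\theta_k$. For large $X$ there is a set $\QQ$ of squarefree integers in $[X^\theta,X^{2/5}]$, and there are numbers $h(q)\ge1$, such that
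\begin{equation}\label{qsum}
\sum_{q\in\QQ}\frac{\varphi(q)h(q)^2}{q^2}\gg(\log X)^{(k-1)^2}
\end{equation}
and
\begin{equation}\label{Slarge}
\Bigl|S\Bigl(\frac aq+\beta\Bigr)\Bigr|\gg\frac{h(q)}q\,X(\log X)^{k-1}
\end{equation}
whenever $q\in\QQ$, $(a,q)=1$ and $|\beta|\le1/(100X)$.
\end{lemma}

The arcs in \eqref{Slarge} are disjoint, because their centres are at least $X^{-4/5}$ apart.

\begin{lemma}\label{lem:positive}
Assume GRH if $k\ge4$. Each limit $g$ in Lemma~\ref{lem:limit} is positive on $(0,c_k)\cup(k-c_k,k)$.
\end{lemma}

\begin{proof}
By continuity $g(1)=a_k/(k^2-1)!$, so by symmetry we may assume $1<c<c_k$. Put $X=T^c$, choose $\theta$ with $1-1/c<\theta<\theta_k$, and let
\[
\mathcal I=\Bigl[\frac T{2\pi X},\frac{3T}{4\pi X}\Bigr].
\]
For $q\in\QQ$ the number $qT/X$ exceeds a fixed power of $X$. So the middle half of $\mathcal I$ contains $\gg\varphi(q)T/X$ reduced fractions $a/q$. Lemma~\ref{lem:arcs} gives
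\begin{equation}\label{mass}
\int_{\mathcal I}|S(\alpha)|^2d\alpha\gg T(\log X)^{2k-2}\sum_{q\in\QQ}\frac{\varphi(q)h(q)^2}{q^2}\gg T\LL^{k^2-1}.
\end{equation}

We bound the same integral from above by duality. Let $f\in L^2(\mathcal I)$ have norm one, and put $\hat f(x)=\int_{\mathcal I}f(\alpha)e(-\alpha x)d\alpha$. Take a smooth $w_1$, supported in $[1.05,1.25]$ and equal to $1$ on the support of $w$, and set
\[
\Psi(t)=\int w_1(x/X)\hat f(x)x^{-1/2+it}dx .
\]
By Mellin inversion,
\[
\int_{\mathcal I}f(\alpha)\overline{S(\alpha)}\,d\alpha=\frac1{2\pi}\int_\R\Psi(t)A(t;X,w)\,dt .
\]
Plancherel's theorem gives $\int|\Psi|^2\ll1$. For $\alpha\in\mathcal I$ and $x/X$ in the support of $w_1$ we have $1.05\,T\le2\pi\alpha x\le1.875\,T$. Hence, for $t\notin[T,2T]$, integration by parts gives $\Psi(t)\ll_m(T+|t|)^{-m}$ for every $m$. By Cauchy's inequality, on taking the supremum over $f$,
\[
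\int_{\mathcal I}|S(\alpha)|^2d\alpha\ll T\LL^{k^2-1}g_T(c)+1 .
\]
Comparison with \eqref{mass} shows that $g(c)>0$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:windows} and~\ref{thm:pointwise}}
It remains to pass from limits along subsequences to all large $T$.

\begin{lemma}\label{lem:uniform}
Let $g_T$ be real functions on $(0,k+1)$. Suppose that every sequence $T\to\infty$ has a subsequence along which $g_T$ converges locally uniformly to a continuous function $g\ge0$.
\begin{enumerate}
\item[(a)] We have $g_T(c+o(1))=g_T(c)+o(1)$, uniformly for $1\le c\le k$.
\item[(b)] Suppose that no limit vanishes identically on an interval of length one in $[1,k]$. Then there is $\kappa_0>0$ such that, for large $T$, every interval in $[1,k]$ of length $1-\kappa_0$ contains an interval of length $\kappa_0$ on which $g_T\ge\kappa_0$.
\item[(c)] Suppose that every limit is positive at $c_0$. Then there is $\kappa_0>0$ such that $g_T(c)\ge\kappa_0$ for $|c-c_0|\le\kappa_0$ and large $T$.
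\end{enumerate}
\end{lemma}

\begin{proof}
If (b) is false, then for each $j$ it fails with $\kappa_0=1/j$, for some $T_j\ge j$ and some interval $J_j$. Pass to a subsequence along which $g_{T_j}\to g$ and $J_j$ tends to an interval $J$ of length one. The function $g$ has a positive minimum on some closed interval, of positive length, in the interior of $J$. This is a contradiction for large $j$. Parts (a) and (c) follow in the same way, by taking a convergent subsequence of counterexamples.
\end{proof}

By Lemma~\ref{lem:limit}, part (b) applies to our functions $g_T$. Fix $\eta$ so small that $K\eta^2\le\kappa_0/4$, and put $T=\eta Y$. For $X=Y^c$ we have $\log X/\log T=c+o(1)$. By part (a) and Lemma~\ref{lem:variance}, whenever $g_T(c)\ge\kappa_0$ and $Y$ is large,
\[
V_k(Y^c;Y^{c-1})\ge\frac{\kappa_0\eta}{2K}\,Y^{c-1}\LL^{k^2-1}.
\]
This proves Theorem~\ref{thm:windows}.

For Theorem~\ref{thm:pointwise} we use part (c) in place of part (b). Every limit is positive at $k/2$ when $k$ is even, by Lemma~\ref{lem:limit}. Every limit is positive on $(0,c_k)\cup(k-c_k,k)$, by Lemma~\ref{lem:positive}. For $k=3$ this set is all of $(0,3)$. \qed

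\section{The divisor function in arithmetic progressions}\label{sec:AP}

\subsection{Arithmetic progressions}
Let $Q$ be prime, and put
\[
\ES(X;A)=\sum_{\substack{n\le X\\ n\equiv A\bmod Q}}d_k(n).
\]
Let $\Var_k(X;Q)$ be the variance of $\ES(X;A)$ over the reduced classes $A$. By orthogonality,
\begin{equation}\label{varchar}
\Var_k(X;Q)=\frac1{(Q-1)^2}\sum_{\chi\ne\chi_0}\Bigl|\sum_{n\le X}d_k(n)\chi(n)\Bigr|^2 .
\end{equation}
The prediction of \cite[Conjecture 3.3]{KRRR} is that for $1<c<k$
\[
\Var_k(Q^c;Q)\sim a_k\gamma_k(c)\,Q^{c-1}(\log Q)^{k^2-1}.
\]
For $k=2$ this is due to Lau and Zhao \cite{LZ}. For larger $k$ and a single modulus, smoothed versions have been obtained in the last piece of the range \cite{KR,Nguyen}. On average over all moduli, Rodgers and Soundararajan \cite{RS} proved a smoothed version for $c<1+2/k$, and on GRH for $c<2$. Harper and Soundararajan \cite{HS} had earlier found an averaged lower bound of the right order for $c<2$. We prove the following for each modulus.

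\begin{theorem}\label{thm:AP}
Assume GRH. There is a constant $\kappa=\kappa(k)>0$ such that, for every sufficiently large prime $Q$, every interval $J\subset[1,k]$ of length $1-\kappa$ contains an interval of length $\kappa$ on which
\[
\Var_k(Q^c;Q)\ge\kappa\,Q^{c-1}(\log Q)^{k^2-1}.
\]
For fixed $c$ as in any of the three cases of Theorem~\ref{thm:pointwise}, the same inequality holds for all large primes $Q$, with a constant depending on $k$ and $c$.
\end{theorem}

Lemma~\ref{lem:APlimit} below also gives an upper bound of this order, as a direct consequence of Szab\'o's estimate. So the order of magnitude in Theorem~\ref{thm:AP} is exact.

\subsection{Proof of Theorem~\ref{thm:AP}}
We use the following case of a theorem of Szab\'o.

\begin{theorem}[\cite{Szabo}]
Assume GRH, and fix $m>0$. For $Q$ prime and $|u|,|v|\le Q^m$,
\[
\frac1Q\sum_{\chi\ne\chi_0}\bigl|L(\tfrac12+iu,\chi)L(\tfrac12+iv,\chi)\bigr|^k\ll\bigl(G(|u-v|)\log Q\bigr)^{k^2/2},
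\]
where $G(x)=\min(\log Q,1/x)$ for $x\le10$, and $G(x)=\log\log x$ for $10<x\le2Q^m$.
\end{theorem}

In this section put $N=Q(\log Q)^4$ and $\LL=\log N$, so that $\LL\sim\log Q$. Define
\[
g_Q(c)=\frac{Q\Var_k(N^c;Q)}{N^c\LL^{k^2-1}} .
\]

\begin{lemma}\label{lem:APlimit}
Every sequence of primes $Q\to\infty$ has a subsequence along which $g_Q$ converges locally uniformly on $(0,k+1)$. Each limit $g$ is positive on $(0,1)$ and has all the properties listed in Theorem~\ref{thm:gap}.
\end{lemma}

\begin{proof}
Let $\nu(t)=1/\bigl(2\pi(\frac14+t^2)\bigr)$. We use the waves and the measure
\[
\xi_{\chi,t}(x)=\sum_{n\le N}\frac{\chi(n)}{n^{1/2+it}}e^{ix\log n/\LL},\qquad
\E_Qf=\frac1{Q\LL^{k^2}}\sum_{\chi\ne\chi_0}\int_{-\LL}^{\LL}f(\chi,t)\,\nu(t)\,dt .
\]
By the P\'olya--Vinogradov inequality and partial summation,
\[
\xi_{\chi,t}(x)=L\bigl(\tfrac12+i(t-x/\LL),\chi\bigr)+O(1+|x|),\qquad|t|\le\LL .
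\]
Condition (A) follows from this and Szab\'o's bound for $|x|\le Q$, together with $|\xi_{\chi,t}|\le2\sqrt N$ for $|x|>Q$. In (B), (C) and (D) the points $x,y$ are fixed, and by H\"older's inequality the error term above contributes $o(1)$. Then (B) is Szab\'o's bound. For (C), translate $t$ by $y/\LL$. This changes the density by $O(\nu(t)/\LL)$ and moves the endpoints by $O(1/\LL)$, while Szab\'o's bound is uniform in $t$. Finally, $L(\frac12+it,\chi)$ is a real function times $e^{-i\vartheta_\chi(t)}$, where $\vartheta_\chi'(t)=\LL/2+O(\log\LL)$ for $|t|\le2\LL$. This gives (D) as before.

Take the subsequence given by Theorem~\ref{thm:gap}, and put $X=N^c$. By Perron's formula and the Lindel\"of bound,
\[
\sum_{n\le X}d_k(n)\chi(n)=\frac1{2\pi}\int_{|u|\le Q^{k+2}}L(\tfrac12+iu,\chi)^k\frac{X^{1/2+iu}}{\frac12+iu}\,du+O(Q^\epsilon).
\]
Write
\[
M_Q(u,v)=\frac1{Q\LL^{k^2}}\sum_{\chi\ne\chi_0}L(\tfrac12+iu,\chi)^k\,\overline{L(\tfrac12+iv,\chi)}^k .
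\]
By \eqref{varchar}, it is enough to find the limit of
\[
\frac{\LL}{4\pi^2}\iint_{|u|,|v|\le Q^{k+2}}\frac{M_Q(u,v)\,e^{ic\LL(u-v)}}{(\frac12+iu)(\frac12-iv)}\,du\,dv .
\]
The range $|u-v|>1$ contributes $O(\LL^{3-k^2/2}(\log\LL)^{k^2/2})$, which tends to zero because $k\ge3$. In the rest put $u=v-x/\LL$. There $M_Q\ll(1+|x|)^{-k^2/2}$, and
\[
\frac1{(\frac12+iu)(\frac12-iv)}=2\pi\nu(v)\bigl(1+O(|x|/\LL)\bigr).
\]
The range $|v|>\LL$ contributes $O(1/\LL)$. We are left with
\[
\frac1{2\pi}\int_{-\LL}^{\LL}\Bigl(\int_{-\LL}^{\LL}M_Q(v-x/\LL,v)\nu(v)\,dv\Bigr)e^{-icx}dx+o(1).
\]
The inner integral tends to $C(x)$. By dominated convergence, $g_Q$ tends locally uniformly to \eqref{def g}.

For $0<c<1$ each progression has at most one term, so
\[
\Var_k(X;Q)=\frac1{Q-1}\sum_{n\le X}d_k(n)^2+O\Bigl(\frac{X^{2+\epsilon}}{Q^2}\Bigr).
\]
Hence $g(c)=a_kc^{k^2-1}/(k^2-1)!>0$, and the second part of Theorem~\ref{thm:gap} applies.
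\end{proof}

\begin{lemma}\label{lem:APpositive}
Each limit $g$ in Lemma~\ref{lem:APlimit} is positive on $(0,c_k)\cup(k-c_k,k)$.
\end{lemma}

\begin{proof}
As before we may assume $1<c<c_k$. Put $X=N^c$, and apply Lemma~\ref{lem:arcs} with $1-1/c<\theta<\theta_k$. Note that $Q>X^{3/5}$. Let
\[
\ES_w(A)=\sum_{n\equiv A\bmod Q}d_k(n)w(n/X)=-\int w'(y)\,\ES(yX;A)\,dy,
\]
and let $\overline\ES$ be its mean over $A\not\equiv0$. Set
\[
R(b)=\sum_{A\not\equiv0}\bigl(\ES_w(A)-\overline\ES\bigr)e(Ab/Q).
\]
By Parseval's identity and Minkowski's inequality, along the subsequence,
\begin{equation}\label{APupper}
\sum_{b\bmod Q}|R(b)|^2\ll Q^2\max_{1\le y\le2}\Var_k(yX;Q)\ll XQ\LL^{k^2-1}\bigl(g(c)+o(1)\bigr).
\end{equation}
For $b\not\equiv0$ we have
\[
R(b)=S(b/Q)-\ES_w(0)+\overline\ES=S(b/Q)+O(X^{2/5+\epsilon}).
\]

Let $q\in\QQ$. For each $s$ coprime to $q$ with $1\le s\le qQ/(100X)$, solve $bq-aQ=s$. Then $(a,q)=1$, $b\not\equiv0\bmod Q$, and $|b/Q-a/q|\le1/(100X)$. The right side of \eqref{Slarge} is at least $X^{3/5}$, so $R(b)$ satisfies the same lower bound. There are $\gg\varphi(q)Q/X$ values of $s$. Since the arcs are disjoint, different pairs $(q,s)$ give different classes $b$. By \eqref{qsum},
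\[
\sum_{b\bmod Q}|R(b)|^2\gg XQ\LL^{k^2-1}.
\]
Comparison with \eqref{APupper} gives $g(c)>0$.
\end{proof}

Theorem~\ref{thm:AP} now follows from Lemma~\ref{lem:uniform}, applied to the functions $g_Q$, since $Q^c=N^{c+o(1)}$. \qed

\section{Spectral gaps}\label{sec:gap}

In this section we prove Theorem~\ref{thm:gap}. The \emph{spectrum} of a function of polynomial growth is the support of its Fourier transform, normalized so that $e^{i\lambda x}$ has spectrum $\{\lambda\}$. A function with compact spectrum extends to an entire function. The spectrum of a product of two such functions lies in the sum of their spectra. For $F\in L^1(\R)$ we write
\[
\widehat F(c)=\frac1{2\pi}\int F(x)e^{-icx}dx .
\]
Fix a Schwartz function $\rho$ such that $\phi=\phi*\rho$ whenever $\phi$ has spectrum in $[0,1]$.

\subsection{A Wronskian}

\begin{lemma}\label{lem:wronskian}
Let $\phi$ have spectrum in $[0,1]$, and suppose that $F=\phi^k$ is integrable. Let $0<a<k-1$. If $\widehat F$ vanishes on $[a,a+1]$, then it vanishes on all of $[0,a]$ or on all of $[a+1,k]$.
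\end{lemma}

\begin{proof}
The function $F$ is integrable with spectrum in $[0,k]$, so it is bounded. Hence $\phi$ and $\phi'=\phi*\rho'$ are bounded.

Choose a smooth compactly supported multiplier equal to $1$ on $[0,a]$ and to $0$ on $[a+1,k]$. Applying it to $F$ gives a decomposition $F=F_-+F_+$, where $F_-$ has spectrum in $[0,a]$ and $F_+$ has spectrum in $[a+1,k]$. Each of $F_\pm$ is the convolution of $F$ with a Schwartz function, so $F_\pm$ and $F_\pm'$ are integrable.

Since $\phi F'-k\phi'F=0$,
\[
W:=\phi F_-'-k\phi'F_-=-\bigl(\phi F_+'-k\phi'F_+\bigr).
\]
The first expression has spectrum in $[0,a+1]$, and the second has spectrum in $[a+1,k+1]$. But $W$ is integrable, so $\widehat W$ is a continuous function supported at one point. Therefore $W=0$.

The meromorphic function $F_-/\phi^k$ has derivative $W/\phi^{k+1}=0$; here we may assume $\phi\ne0$. Thus $F_-=\lambda F$ for a constant $\lambda$. It follows that $(1-\lambda)\widehat F=0$ on $[0,a]$ and $\lambda\widehat F=0$ on $[a+1,k]$. One of $\lambda$ and $1-\lambda$ is non-zero.
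\end{proof}

\subsection{A limiting measure}
In our applications the $2k$th moment comes from a set of waves whose proportion tends to zero. We therefore normalize each wave and weight it by its size before passing to the limit. Put
\[
\|\phi\|_*^{2k}=\int_\R\frac{|\phi(x)|^{2k}}{(1+|x|)^{2k+2}}\,dx .
\]
Let $\KK$ be the set of functions with spectrum in $[0,1]$ and $\|\phi\|_*\le1$, with the topology of locally uniform convergence on $\R$. From $\phi=\phi*\rho$ and H\"older's inequality,
\begin{equation}\label{growth}
|\phi(x)|+|\phi'(x)|\ll(1+|x|)^2,\qquad\phi\in\KK .
\end{equation}
By the Arzel\`a--Ascoli theorem, every sequence in $\KK$ has a locally uniformly convergent subsequence. The limit has $\|\phi\|_*\le1$ by Fatou's lemma. It has spectrum in $[0,1]$ because, by \eqref{growth}, the convergence also holds for tempered distributions. So $\KK$ is a compact metrizable space.

Define a measure $\mu_j$ on $\KK$ by
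\[
\int_\KK\Phi\,d\mu_j=\E_j\Bigl(\|\xi\|_*^{2k}\,\Phi\bigl(\xi/\|\xi\|_*\bigr)\Bigr).
\]
If $\Phi$ is positively homogeneous of degree $2k$, the right side is just $\E_j\Phi(\xi)$. By (A) the total masses are bounded. So along a subsequence $\mu_j$ converges weakly to a finite measure $\mu$.

The functionals in (B), (C) and (D) are continuous on $\KK$ and homogeneous of degree $2k$, and so is $\phi(x)^k\overline{\phi(0)}^k$. Hence $C(x)$ exists, and
\begin{gather}
\int_\KK|\phi(x)\phi(y)|^kd\mu\le B(1+|x-y|)^{-2},\label{muB}\\
\int_\KK\phi(x)^k\overline{\phi(y)}^kd\mu=C(x-y),\label{muC}\\
\int_\KK\Bigl|\Im\Bigl(e^{-i(x-y)/2}\phi(x)\overline{\phi(y)}\Bigr)\Bigr|^kd\mu=0.\label{muD}
\end{gather}

\begin{lemma}\label{lem:samples}
For $\mu$-almost every $\phi$ the function $F=\phi^k$ is integrable, and
\[
\phi(x)=\omega\,e^{ix/2}Z_\phi(x)
\]
with $|\omega|=1$ and $Z_\phi$ real. In particular $|\widehat F(c)|=|\widehat F(k-c)|$.
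\end{lemma}

\begin{proof}
There is nothing to prove for $\phi=0$. Integrating \eqref{muB} over $x\in\R$ and $y\in[0,1]$ shows that
\[
\Bigl(\int_\R|\phi|^k\Bigr)\Bigl(\int_0^1|\phi|^k\Bigr)<\infty
\]
for almost every $\phi$. If $\phi\ne0$ the second factor is positive, as $\phi$ is entire. So $F$ is integrable.

By \eqref{muD}, for almost every $\phi$ the product of $e^{-ix/2}\phi(x)$ and the conjugate of $e^{-iy/2}\phi(y)$ is real for all rational $x,y$, and hence for all real $x,y$. Choosing $y$ with $\phi(y)\ne0$ gives the stated form. Then $e^{-ikx/2}F(x)$ is a constant multiple of a real function, which gives the symmetry of $|\widehat F|$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gap}}
The function $C$ is continuous by \eqref{growth}, integrable by \eqref{muB}, and positive definite by \eqref{muC}. So $g$ is continuous, non-negative and integrable, and $C(x)=\int g(c)e^{icx}dc$. By Lemma~\ref{lem:samples},
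\begin{equation}\label{real}
C(x)e^{-ikx/2}=\int_\KK Z_\phi(x)^kZ_\phi(0)^k\,d\mu .
\end{equation}
This is real, and it is even since $C(-x)=\overline{C(x)}$. Hence $g(c)=g(k-c)$.

Let $f$ be smooth and compactly supported, and write $f(c)=\int\psi(x)e^{icx}dx$ with $\psi$ a Schwartz function. For integrable $F=\phi^k$ we have $\int F\psi=\int\widehat Ff$. By \eqref{muC} and Fubini's theorem, which \eqref{growth} justifies,
\[
\int_\KK\Bigl|\int\widehat F(c)f(c)\,dc\Bigr|^2d\mu=\iint C(x-y)\psi(x)\overline{\psi(y)}\,dx\,dy=\int g(c)|f(c)|^2dc .
\]
Let $f$ run through a countable dense set of test functions on an open interval $I$. We find that
\begin{equation}\label{equiv}
g=0\text{ on }I\quad\Longleftrightarrow\quad\widehat F=0\text{ on }I\text{ for $\mu$-almost every }\phi .
\end{equation}
In particular $g$ is supported in $[0,k]$.

Now suppose that $g$ is positive on $(0,1)$, and hence on $(k-1,k)$. Assume that $g$ vanishes on $[a,a+1]\subset[0,k]$. Then $1\le a\le k-2$. By \eqref{equiv}, for almost every $\phi$ the transform $\widehat F$ vanishes on $[a,a+1]$. By Lemma~\ref{lem:wronskian} it then vanishes on $[0,1]$ or on $[k-1,k]$. By the symmetry in Lemma~\ref{lem:samples}, in either case it vanishes on $[0,1]$. Now \eqref{equiv} gives $g=0$ on $(0,1)$, a contradiction.

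Finally, let $k$ be even. Then \eqref{real} is non-negative and continuous, and at $x=0$ it equals $\int g>0$. Its integral is $2\pi g(k/2)$, which is therefore positive. \qed

\section{Exponential sums near rationals}\label{sec:exp}

It remains to prove Lemma~\ref{lem:arcs}. Let $q\le X$ be squarefree and $(a,q)=1$, and put
\[
D(s)=\sum_nd_k(n)e(an/q)n^{-s}.
\]

\subsection{The twisted Dirichlet series}
Sorting $n$ according to $d=(n,q)$ and expanding in characters gives
\[
D(s)=\sum_{dr=q}\frac1{d^s\varphi(r)}\sum_{\chi\bmod r}\chi(a)\tau(\overline\chi)\sum_m\frac{d_k(dm)\chi(m)}{m^s}.
\]
The innermost sum is $L(s,\chi)^k$ times a product over $p\mid d$ of polynomials in $\chi(p)p^{-s}$ with bounded degree and coefficients. So $D$ is meromorphic, has polynomial growth in vertical strips, and has no pole except at $s=1$. Since $|\tau(\overline\chi)|\le\sqrt r$, on GRH
\begin{equation}\label{DGRH}
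D(\tfrac12+it)\ll q^{1/2+\epsilon}(1+|t|)^\epsilon .
\end{equation}

The pole comes from the principal characters. Their contribution is the average of $D(s)$ over the reduced classes $a$. This is the Dirichlet series of $d_k(n)$ times the Ramanujan sum modulo $q$, divided by $\varphi(q)$, namely
\[
\zeta(s)^k\prod_{p\mid q}e_p(s),\qquad e_p(s)=1-\frac p{p-1}(1-p^{-s})^k .
\]

For $k=3$ there is a better bound than \eqref{DGRH}, which needs no hypothesis; compare \cite{Ivic3}. In terms of the Hurwitz zeta function,
\[
D(s)=q^{-3s}\sum_{x,y,z=1}^qe\Bigl(\frac{axyz}q\Bigr)\zeta\Bigl(s,\frac xq\Bigr)\zeta\Bigl(s,\frac yq\Bigr)\zeta\Bigl(s,\frac zq\Bigr).
\]
For small $\epsilon>0$, Hurwitz's formula gives
\[
D(-\epsilon+it)\ll q^{3\epsilon}(1+|t|)^3\sum_{l,m,n\ne0}\frac1{|lmn|^{1+\epsilon}}\Bigl|\sum_{x,y,z\bmod q}e\Bigl(\frac{axyz+lx+my+nz}q\Bigr)\Bigr| .
\]
The complete sum factors into sums of the same shape modulo the primes $p\mid q$. In each, the sum over $z$ leaves $p$ times a sum over the conic $axy\equiv-n\bmod p$, which has at most $2p$ points. If $p\nmid lmn$ this is a Kloosterman sum, of size at most $2\sqrt p$ by Weil's bound. So the complete sum is $O(q^{3/2+\epsilon}(lmn,q)^{1/2})$, and
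\begin{equation}\label{DWeil}
D(-\epsilon+it)\ll q^{3/2+5\epsilon}(1+|t|)^3\qquad(k=3).
\end{equation}

Let $|\beta|\le1/(100X)$. Apply Mellin inversion to $w(y)e(\beta Xy)$, and move the contour to the line in \eqref{DGRH} or \eqref{DWeil}. The remaining integral is $O(X^{1/2+\epsilon}q^{1/2})$ in the first case and $O(X^{5\epsilon}q^{3/2})$ in the second. Hence, for fixed $\theta'<\theta_k$ and $q\le X^{\theta'}$,
\begin{equation}\label{Smain}
S\Bigl(\frac aq+\beta\Bigr)=\int w\Bigl(\frac xX\Bigr)e(\beta x)\,m_q(x)\,dx+o\Bigl(\frac Xq\Bigr),
\end{equation}
where
\[
m_q(x)=\Res_{s=1}\ \zeta(s)^kx^{s-1}\prod_{p\mid q}e_p(s).
\]

\subsection{Proof of Lemma~\ref{lem:arcs}}
Define $h(q)=\prod_{p\mid q}p\,e_p(1)$. We have
\[
h(p)=p\bigl(1-(1-1/p)^{k-1}\bigr)=k-1+O(1/p),\qquad h(p)\ge1,
\]
and
\[
\frac{e_p'(1)}{e_p(1)}=-\Bigl(\frac k{k-1}+O\Bigl(\frac1p\Bigr)\Bigr)\log p .
\]
Let $r$ be a large fixed integer, and suppose that all prime factors of $q\le X^{2/5}$ are at most $X^{1/r}$. Put $\lambda=\log q/\log X$ and $s=1+u/\log X$ with $|u|\le1$. In this disc $e_p''(s)\ll(\log p)^2/p$. Moreover
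\[
\sum_{p\mid q}\Bigl(\frac{\log p}{\log X}\Bigr)^2\le\frac1r,\qquad\sum_{p\mid q}\frac{\log p}p\ll\log\log X .
\]
So Taylor's theorem gives
\[
\prod_{p\mid q}e_p(s)=\frac{h(q)}q\exp\Bigl(-\frac{k\lambda}{k-1}\,u+O(1/r)+o(1)\Bigr),
\]
where the implied constant depends only on $k$. Computing the residue on the circle $|u|=1$, we get for $X\le x\le2X$
\[
m_q(x)=\frac{h(q)}q(\log X)^{k-1}\Bigl(\frac1{(k-1)!}\Bigl(1-\frac{k\lambda}{k-1}\Bigr)^{k-1}+O(1/r)+o(1)\Bigr).
\]
Here $1-k\lambda/(k-1)\ge2/5$. Fix $r$ so large that the bracket is bounded below by a positive constant. The function $m_q$ is real, and $\Re e(\beta x)\ge1/2$ in \eqref{Smain}. This proves \eqref{Slarge} for all such $q\le X^{\theta'}$.

Choose $0<\sigma<\theta$ with $\theta'=\theta+2\sigma<\theta_k$. Let $\QQ$ consist of the numbers $q=q_0p_1\cdots p_r$, where $q_0\le X^{\sigma/r}$ is squarefree and the $p_i$ are distinct primes in $(X^{\theta/r},X^{(\theta+\sigma)/r}]$. These numbers are squarefree, lie in $[X^\theta,X^{\theta'}]$, and have no prime factor above $X^{1/r}$.

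The sum in \eqref{qsum} factors. By Mertens' theorem the sum over $p_1<\dots<p_r$ is $\gg1$. Since $\varphi(p)h(p)^2/p=(k-1)^2+O(1/p)$, the standard estimate for logarithmic means of multiplicative functions gives
\[
\sum_{\substack{q_0\le X^{\sigma/r}\\ q_0\text{ squarefree}}}\frac{\varphi(q_0)h(q_0)^2}{q_0^2}\gg(\log X)^{(k-1)^2}.
\]
This proves \eqref{qsum}. \qed

\begin{thebibliography}{99}

\bibitem{Alpoge} L. Alp\"oge, note announcing proofs of the Riemann hypothesis and of GRH for Dirichlet $L$-functions, 20 November 2026, \url{https://alpo.ge/remark.pdf}.

\bibitem{BC} S. Bettin and J. B. Conrey, \emph{Averages of long Dirichlet polynomials}, Riv. Mat. Univ. Parma \textbf{12} (2021).

\bibitem{CNN} R. Chhaibi, J. Najnudel and A. Nikeghbali, \emph{The circular unitary ensemble and the Riemann zeta function: the microscopic landscape and a new approach to ratios}, Invent. Math. \textbf{207} (2017).

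\bibitem{Curran} M. J. Curran, \emph{Correlations of the Riemann zeta function}, Mathematika \textbf{70} (2024).

\bibitem{FG} J. B. Friedlander and D. A. Goldston, \emph{Variance of distribution of primes in residue classes}, Quart. J. Math. Oxford \textbf{47} (1996).

\bibitem{GY} D. A. Goldston and C. Y. Y{\i}ld{\i}r{\i}m, \emph{Primes in short segments of arithmetic progressions}, Canad. J. Math. \textbf{50} (1998).

\bibitem{Harper} A. J. Harper, \emph{Sharp conditional bounds for moments of the Riemann zeta function}, arXiv:1305.4618.

\bibitem{HS} A. J. Harper and K. Soundararajan, \emph{Lower bounds for the variance of sequences in arithmetic progressions: primes and divisor functions}, Q. J. Math. \textbf{68} (2017).

\bibitem{Ivic3} A. Ivi\'c, \emph{On the ternary additive divisor problem and the sixth moment of the zeta-function}, in Sieve Methods, Exponential Sums, and their Applications in Number Theory, Cambridge Univ. Press, 1997.

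\bibitem{Ivic} A. Ivi\'c, \emph{On the divisor function and the Riemann zeta-function in short intervals}, Ramanujan J. \textbf{19} (2009).

\bibitem{KRRR} J. P. Keating, B. Rodgers, E. Roditty-Gershon and Z. Rudnick, \emph{Sums of divisor functions in $\mathbb F_q[t]$ and matrix integrals}, Math. Z. \textbf{288} (2018).

\bibitem{KR} E. Kowalski and G. Ricotta, \emph{Fourier coefficients of $GL(N)$ automorphic forms in arithmetic progressions}, Geom. Funct. Anal. \textbf{24} (2014).

\bibitem{LZ} Y.-K. Lau and L. Zhao, \emph{On a variance of Hecke eigenvalues in arithmetic progressions}, J. Number Theory \textbf{132} (2012).

\bibitem{Lester} S. Lester, \emph{On the variance of sums of divisor functions in short intervals}, Proc. Amer. Math. Soc. \textbf{144} (2016).

\bibitem{MTB} M. B. Milinovich and C. L. Turnage-Butterbaugh, \emph{Moments of products of automorphic $L$-functions}, J. Number Theory \textbf{139} (2014).

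\bibitem{NSW} N. Ng, Q. Shen and P.-J. Wong, \emph{Shifted moments of the Riemann zeta function}, Canad. J. Math. \textbf{76} (2024).

\bibitem{Nguyen} D. T. Nguyen, \emph{Variance of the $k$-fold divisor function in arithmetic progressions for individual modulus}, Acta Arith. \textbf{212} (2024).

\bibitem{RS} B. Rodgers and K. Soundararajan, \emph{The variance of divisor sums in arithmetic progressions}, Forum Math. \textbf{30} (2018).

\bibitem{Stothers} W. W. Stothers, \emph{Polynomial identities and Hauptmoduln}, Quart. J. Math. Oxford \textbf{32} (1981).

\bibitem{Szabo} B. Szab\'o, \emph{High moments of theta functions and character sums}, Mathematika \textbf{70} (2024).

\bibitem{Titch} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., revised by D. R. Heath-Brown, Oxford Univ. Press, 1986.

\bibitem{Walsh} M. N. Walsh, \emph{Shifted convolutions of divisor functions}, arXiv:2610.40439.

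\end{thebibliography}

\end{document}
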